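\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\textrm{Tr}}
\def\ket{\rangle}
\def\bra{\langle}
\numberwithin{equation}{section}

\title{BMN Correlators at Arbitrary Charge:\\ Factorization Beyond the Double Scaling Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Free correlators of BMN operators are known to factorize into cubic string diagrams in the double scaling limit $J\sim\sqrt N$. The known formula fails when $J$ reaches $N^{2/3}$. We prove that cubic diagrams nevertheless describe the free $U(N)$ theory at every charge, including $J\sim N$ and beyond. It suffices to replace the coupling $1/N$ by $\frac1n\log(1+\frac nN)$, where $n$ is the number of fields, and to include a normalization that depends only on $n$ and $N$. The relative error in operator norm is at most $12/\sqrt N$ for all $n$. For normalized correlators of multi-trace BMN operators it is $O(N^{-1/2}\log^{3/2}N)$, uniformly in the lengths and mode numbers. We also give an exact diagram-by-diagram factorization at finite charge, and extend the formula for a single genus $h$ to $\log J\ll h\ll J/\log J$. Contact vertices up to order $d$ reduce the error to $O(N^{-d/2})$ for $n\le N$, and we show that these exponents are optimal.
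\end{abstract}

\tableofcontents

\section{Introduction}

The pp-wave limit is one of the few settings in which the AdS/CFT correspondence \cite{Maldacena} can be tested for excited strings. The strings are dual to BMN (Berenstein-Maldacena-Nastase) operators, which are traces of $J$ copies of a complex scalar $Z$ with a few impurities \cite{BMN}. All genera contribute to their correlators when $J,N\to\infty$ with $g=J^2/N$ fixed \cite{KPSS,Constable}. For the free gauge theory, Huang proposed that these correlators are computed by gluing cubic string vertices, with no contact interactions \cite{Huang02,Huang10}. His factorization relation is
\begin{equation}\label{fact}
S_i=\sum_j m_{ij}F_j ,
\end{equation}
where $S_i$ is a string diagram, $F_j$ is a field theory diagram, and $m_{ij}$ is an integer multiplicity. After further tests \cite{Huang19,DuHuang}, he recently proved (\ref{fact}) for two single trace operators, at fixed genus in the strict BMN limit, and remarked that more general cases can also be proved \cite{Huang26}. That paper also gives the weights with which the diagrams add up to the correlator,
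\begin{equation}\label{old}
\bra\bar O_1O_2\ket\;\simeq\;\sum_i\frac{N^{-r_i}}{r_i!}L_iS_i .
\end{equation}
Here $r_i$ is the number of vertices of the diagram, and $L_i$ is the number of their possible time orderings. Throughout this paper $S_i$ and $F_j$ have their powers of $N$ removed.

In operator form, (\ref{old}) is the exponentiation of the splitting-joining vertex found by Vaman and Verlinde \cite{VV}. Brown extended it to operators with any field content, again with the length of order $\sqrt N$ \cite{Brown}. For vacuum operators, (\ref{fact}) is closely related to Johnson's comparison of ribbon graphs with tropical covers \cite{Johnson}.

These results concern $J\sim\sqrt N$, and one might expect the cubic description to end there. Single and double trace operators cease to be approximately orthogonal at $J\sim\sqrt{N\log N}$ \cite{GRW}. The terms dropped in (\ref{old}) become of order one at $J\sim N^{2/3}$, and at $J\sim N$ the natural states are giant gravitons \cite{CJR}.

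Our purpose is to show that the cubic description survives all of these thresholds. For operators made of $n$ fields we define
\begin{equation}\label{new}
\bra\bar O_1O_2\ket_{\rm cubic}=\Omega_*\,e^{-\kappa\binom n2}\sum_i\frac{\kappa^{r_i}}{r_i!}L_iS_i ,
\end{equation}
where
\begin{equation}\label{kappa}
\kappa=\frac1n\log\Big(1+\frac nN\Big),\qquad \Omega_*=\prod_{j=0}^{n-1}\Big(1+\frac jN\Big).
\end{equation}
The vertices are the usual planar three-point functions, and (\ref{new}) reduces to (\ref{old}) in the BMN limit. We prove the following.
\begin{enumerate}
\item The relation (\ref{fact}) holds exactly at finite charge, for any numbers of incoming and outgoing strings, once reducible field theory diagrams are included.
\item For all operators and all $n$, the difference between (\ref{new}) and the exact correlator is at most $12/\sqrt N$, measured in operator norm relative to the exact two-point function. See (\ref{resultB}).
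\item For products of BMN operators with bounded numbers of traces and bosonic impurities,
\begin{equation}\label{headline}
\frac{|\bra\bar O_1O_2\ket-\bra\bar O_1O_2\ket_{\rm cubic}|}{\sqrt{\bra\bar O_1O_1\ket\bra\bar O_2O_2\ket}}=O\Big(\frac{\log^{3/2}N}{\sqrt N}\Big),
\end{equation}
uniformly in all lengths and mode numbers. See (\ref{resultC}).
\item After multiplication by an explicit constant, the genus $h$ term of (\ref{old}) remains valid for $\log J\ll h\ll J/\log J$. See (\ref{resultD2}).
\item Contact vertices up to order $d$ give an error $O(N^{-d/2})$ for all $n\le N$, and no function of these vertices does better. In particular the exponent $1/2$ in item 2 is optimal. See (\ref{resultE1}) and (\ref{resultE2}).
\end{enumerate}

Section \ref{review} recalls the permutation description of free correlators, and Section \ref{example} motivates (\ref{new}) with an example. Section \ref{rules} gives the rules at finite charge. Section \ref{allgenus} treats the sum over all genera, Section \ref{onegenus} a single large genus, and Section \ref{contact} the contact interactions.

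\section{Review of free correlators and the cubic vertex}\label{review}

The material of this section is standard, see e.g.\ \cite{CJR,Brown}. The gauge group is $U(N)$. We rescale each field by $N^{-1/2}$, and omit self-contractions and the spacetime dependence.

Let $V$ be the space of single fields, including fermions and derivatives, with the inner product given by the propagator. A product of traces of $n$ fields is written $O(\alpha,v)$, with $v\in V^{\otimes n}$ and $\alpha\in S_n$. Here $\alpha(a)$ is the field that follows $a$ in its trace, and we call the step from $a$ to $\alpha(a)$ the \textit{link} $a$. Relabeling the fields gives $O(\tau\alpha\tau^{-1},\tau v)=O(\alpha,v)$, where $\tau v$ includes the sign for fermions. We impose no finite $N$ trace identities, and call the resulting space $\mathcal H_n$. The planar inner product is
\begin{equation}\label{planar}
\big(O(\alpha,v),O(\alpha',v')\big)=\sum_{\tau\in S_n}\bra v,\tau v'\ket\,\delta_{\alpha,\tau\alpha'\tau^{-1}},\qquad \|O\|^2=(O,O).
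\end{equation}
It makes the multi-trace operators into the Fock space of the single traces.

Central elements of the group algebra of $S_n$ act on $\mathcal H_n$ by multiplying $\alpha$. The sum over all Wick contractions gives
\begin{equation}
\bra\bar O_1O_2\ket=(O_1,\Omega\,O_2),\qquad \Omega=\sum_{\omega\in S_n}N^{C(\omega)-n}\,\omega ,
\end{equation}
where $C(\omega)$ is the number of cycles. The coefficient of $1/N$ in $\Omega$ is the sum of all transpositions,
\begin{equation}
\Sigma=\sum_{a<b}(ab).
\end{equation}
The replacement $\alpha\to\alpha\,(ab)$ cuts the links $a,b$ and reconnects them crosswise, so it splits one trace or joins two. Thus $\Sigma$ is the cubic vertex. If $A_x^\dagger$ creates an orthonormal basis of single traces $O_x$, then
\begin{equation}\label{vertex}
\Sigma=\frac12\sum_{x,y,z}\mathcal V_{x,yz}\,A_x^\dagger A_yA_z+\textrm{h.c.},\qquad \mathcal V_{x,yz}=(O_x,\Sigma\,O_yO_z),
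\end{equation}
and $\mathcal V_{x,yz}/N$ is the planar three-point function.

The space $\mathcal H_n$ is an orthogonal sum over Young diagrams $R$ with $n$ boxes, with projectors $\Pi_R$. The box in row $i$ and column $j$ has content $c=j-i$. Let $X_b=\sum_{a<b}(ab)$. By the theorem of Jucys and Murphy \cite{Jucys,Murphy}, a symmetric polynomial in $X_1,\dots,X_n$ is central, and it acts on the sector $R$ as the same polynomial in the contents. Moreover $\Omega=\prod_b(1+X_b/N)$ and $\Sigma=\sum_bX_b$. The eigenvalues are therefore
\begin{equation}
\Omega_R=\prod_{c\in R}\Big(1+\frac cN\Big),\qquad \Sigma_R=\sum_{c\in R}c .
\end{equation}
We have $\Omega_R>0$ if $R$ has at most $N$ rows, and $\Omega_R=0$ otherwise. Both eigenvalues are largest for the single row, where they equal $\Omega_*$ and $\Sigma_*=\binom n2$.

\section{A first example: the vacuum operator}\label{example}

Consider $O^J=\Tr Z^J/\sqrt J$, for which $n=J$. The exact two-point function is \cite{KPSS,GRW}
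\begin{equation}\label{vacexact}
\bra\bar O^JO^J\ket=\Omega_*\frac{N+J}{J(J+1)}\Big[1-\prod_{j=1}^J\frac{N-j}{N+j}\Big].
\end{equation}
We will see in (\ref{wick}) that the sum of string diagrams with coupling $x$ is a matrix element of $e^{x\Sigma}$. The trace $\Tr Z^J$ is the alternating sum of the Schur polynomials of the hooks $(J-b,1^b)$. These are orthonormal in the planar product and have $\Sigma_*-\Sigma_R=Jb$, so
\begin{equation}\label{vacstring}
(O^J,e^{x\Sigma}O^J)=\frac{e^{x\Sigma_*}}{J}\,\frac{1-e^{-xJ^2}}{1-e^{-xJ}} .
\end{equation}
For $x=1/N$, both expressions tend to $2\sinh(g/2)/g$ in the BMN limit. At larger charge two things go wrong.

First let $\sqrt N\ll J\ll N$. With $x=1/N$, the ratio of (\ref{vacexact}) to (\ref{vacstring}) is asymptotic to
\begin{equation}
\Omega_*e^{-\Sigma_*/N}=\exp\Big[-(1+o(1))\frac{J^3}{6N^2}\Big].
\end{equation}
So (\ref{old}) fails at $J\sim N^{2/3}$. This is repaired by multiplying the string diagrams by $\Omega_*e^{-x\Sigma_*}$.

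Next let $J=\mu N$. In units of $\Omega_*/J$, the exact answer tends to $(1+\mu)/\mu$, while the repaired string sum is asymptotic to $1/(1-e^{-xJ})$. They disagree for $x=1/N$, and agree for $x=\kappa$. With both changes we obtain
\begin{equation}
\bra\bar O^JO^J\ket_{\rm cubic}=\Omega_*\frac{N+J}{J^2}\Big[1-\Big(1+\frac JN\Big)^{-J}\Big].
\end{equation}
The vacuum operator thus dictates the two constants in (\ref{new}). We will show that the same constants work for operators with stringy modes and with several traces.

\section{Factorization at finite charge: the precise rules}\label{rules}

We follow the three steps of \cite{Huang10}, and count cuts as in \cite{Huang26}. The new point is to keep the diagrams that are discarded in the BMN limit. By linearity we may take $O_1=O(\alpha,v)$ and $O_2=O(\alpha',v')$, with their traces labeled. Sums over impurity positions with BMN phases can be performed afterwards.

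\subsection{The field theory diagrams}

A Wick contraction $\tau$ has the weight $\bra v,\tau v'\ket$. It transports the trace structure of $O_2$ to the permutation $\beta=\tau\alpha'\tau^{-1}$ of the fields of $O_1$. A \textit{cut set} for $\tau$ is any set $K$ of links that contains every $a$ with $\beta(a)\neq\alpha(a)$.

Cutting along $K$ divides the traces into segments, each of which we label by its last field. Then $\alpha$ and $\beta$ induce cyclic orderings $\alpha_K$ and $\beta_K$ of the same segments. The \textit{short process} $j$ is the pair $(\alpha_K,\beta_K)$ up to relabeling of the segments. It also records which external trace each cycle represents, and how the uncut traces are paired. We define $F_j$ as the sum of the weights of all pairs $(\tau,K)$ with short process $j$.

A process is irreducible if $\beta(a)\neq\alpha(a)$ for all $a\in K$. Each contraction has exactly one irreducible cut set, so the correlator is the sum of the irreducible $F_j$ with their powers of $N$. The reducible processes are needed only in the factorization relation.

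\subsection{The string diagrams}

A string diagram $i$ is a directed graph made of $r_i$ splitting and joining vertices, with labeled external legs and no closed loop of arrows. It may be disconnected. Its value $S_i$ is the product of the vertices (\ref{vertex}), summed over the basis of single traces on each internal edge, and divided by the number of automorphisms of the graph. An edge with no vertex contributes a planar inner product, and fermionic strings carry the usual signs. Let $L_i$ be the number of orderings of the vertices that are compatible with the arrows. Wick's theorem for the oscillators $A_x$ gives
\begin{equation}\label{wick}
(O_1,\Sigma^rO_2)=\sum_{i:\,r_i=r}L_iS_i .
\end{equation}
Since $\|\Sigma\|\le\Sigma_*$, the series (\ref{new}) converges for all $n$ and $N$, and
\begin{equation}\label{Udef}
\bra\bar O_1O_2\ket_{\rm cubic}=\Omega_*\,(O_1,\hat U O_2),\qquad \hat U=e^{\kappa(\Sigma-\Sigma_*)} .
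\end{equation}

\subsection{The multiplicities and the exact relation}

Fix a short process $j$. Consider the sequences $t_1,\dots,t_r$ of transpositions of $K$ that use every element of $K$ at least once and satisfy $\alpha_Kt_1\cdots t_r=\beta_K$. Each step splits or joins cycles, so a sequence draws a string diagram. We identify sequences that differ by exchanging two consecutive steps, when the second acts on no string produced by the first. An equivalence class is a \textit{long process}. Let $m_{ij}$ be the number of long processes of $j$ that draw the diagram $i$. With these definitions, (\ref{fact}) is an exact identity.

To prove it, expand each factor of $\Sigma$ in (\ref{wick}) into transpositions. Choosing the strings on which each factor acts is the same as choosing its Wick contractions in (\ref{vertex}). Hence $L_iS_i$ is the sum of $\bra v,\tau v'\ket$ over all $(\tau,t_1,\dots,t_r)$ for which $\alpha t_1\cdots t_r=\beta$ and the resulting graph is $i$.

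Group these terms by the set $K$ of links that the transpositions touch. This is a cut set for $\tau$. Every intermediate permutation $\gamma$ agrees with $\alpha$ outside $K$, so it is an ordering $\gamma_K$ of the same segments. The step $\gamma\to\gamma t$ becomes $\gamma_K\to\gamma_Kt$, and the cycles of $\gamma$ that meet $K$ correspond to the cycles of $\gamma_K$. The number of admissible sequences therefore depends on $(\tau,K)$ only through its short process.

Finally, a long process of shape $i$ contains exactly $L_i$ sequences. Its members are obtained by ordering the vertices compatibly with the arrows. Different orderings give different sequences, because two vertices that carry the same transposition lie on a common directed path. We conclude that $L_iS_i=\sum_jL_im_{ij}F_j$, which is (\ref{fact}).

For example, the one-loop diagram of the vacuum operator is
\begin{equation}
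S=\frac12\sum_{J_1=1}^{J-1}JJ_1(J-J_1)=2\binom J4+3\binom J3+\binom J2 ,
\end{equation}
as in \cite{Brown}. The three terms come from $(1234)\to(1432)$, from $(123)\to(132)$, and from the reducible process $(12)\to(12)$. In general $|K|\le 2r$, with equality exactly when the transpositions are disjoint. The terms with $|K|=2r$ are the ones kept in \cite{Huang10,Huang26}.

\section{The sum over all genera}\label{allgenus}

\subsection{General operators}

Let $\hat\Omega=\Omega/\Omega_*$. We claim that for all $n$ and $N$,
\begin{equation}\label{resultB}
\|\hat\Omega-\hat U\|\le\min\Big\{\frac{5n^3}{N^2},\ 11\Big(\frac1n+\frac1N\Big)\Big\},\qquad\textrm{and}\qquad \|\hat\Omega-\hat U\|\le\frac{12}{\sqrt N}.
\end{equation}

The mechanism is as follows. At large $n$ the important Young diagrams differ from the single row by a few boxes, which have been moved from content near $n$ to content near $0$. Their weights depend only on the values of $\varphi(c)=\log(1+c/N)$ near these two points. The formula (\ref{old}) replaces $\varphi$ by its tangent at $0$, whereas (\ref{new}) replaces it by the chord $\kappa c$ through both points.

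In probabilistic language, $\hat\Omega$ is convolution with the Ewens measure, whose eigenvalues were studied in \cite{Ozdemir}, and $\hat U$ is the random transposition walk. Organizing the eigenvalues by the length of the first row is the method of Diaconis and Shahshahani \cite{DS}.

Let the first row of $R$ have length $n-\ell$, and put
\begin{equation}
t=\frac n{n+N},\qquad\textrm{so that}\qquad \frac1{N+n}\le\kappa\le\frac1N,\qquad \frac1N-\frac1{N+n}=\frac tN .
\end{equation}
Number the boxes $i=0,\dots,n-1$ row by row. Their contents satisfy $c_i\le i$, with equality in the first row. The $m$-th box below the first row, $1\le m\le\ell$, has
\begin{equation}\label{boxes}
|c_i|\le m,\qquad n-i=\ell-m+1 .
\end{equation}
A row of length $\lambda$ has content sum at most $\lambda(\lambda-1)/2\le\lambda(n-\ell-1)/2$. Summing over the rows, and using $i-c_i\le2n$ for the upper bound, we find
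\begin{equation}\label{deficit}
\frac{n\ell}2\le\Sigma_*-\Sigma_R=\sum_i(i-c_i)\le2n\ell .
\end{equation}
If $\Omega_R\ne0$, then $\hat\Omega_R$ is the product of the positive numbers $(N+c_i)/(N+i)\le e^{-(i-c_i)/(N+n)}$. Together with $\kappa\ge1/(N+n)$, this gives for every $R$
\begin{equation}\label{decay}
0\le\hat\Omega_R\le e^{-t\ell/2},\qquad 0\le\hat U_R\le e^{-t\ell/2}.
\end{equation}

Now suppose $\ell\le N/2$. The function $\delta(c)=\varphi(c)-\kappa c$ is concave and vanishes at $0$ and $n$. Its slopes at these points are at most $t/N$ in absolute value. Hence
\begin{equation}
0\le\delta(c)\le\frac tN\min(c,n-c),\qquad 0\le c\le n .
\end{equation}
For $-\ell\le c<0$ we have
\begin{equation}
|\delta(c)|\le|c|\Big(\frac1{N-|c|}-\frac1{N+n}\Big)=\frac{|c|\,(n+|c|)}{(N-|c|)(N+n)}\le\frac{4t|c|}N .
\end{equation}
The logarithm of $\hat\Omega_R/\hat U_R$ is the sum of $\delta(c_i)-\delta(i)$ over the boxes below the first row. By (\ref{boxes}),
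\begin{equation}\label{logratio}
\Big|\log\frac{\hat\Omega_R}{\hat U_R}\Big|\le\frac tN\sum_{m=1}^\ell\big(4m+\ell-m+1\big)\le\frac{5t\ell^2}N .
\end{equation}
If instead $\ell>N/2$, then $n\ge\ell+1$ implies $t\ell>\ell(\ell+1)/(3\ell+1)\ge1/2$, and so
\begin{equation}\label{largel}
\frac{5t\ell^2}N>1 .
\end{equation}
In the first case we use $|e^{-x}-e^{-y}|\le|x-y|e^{-\min(x,y)}$, and in the second case we use (\ref{decay}) directly. In both cases
\begin{equation}
|\hat\Omega_R-\hat U_R|\le\frac{5t\ell^2}N\,e^{-t\ell/2}.
\end{equation}
The right side is at most $5n^3/N^2$, because $\ell\le n$ and $t\le n/N$. Maximizing over $\ell$ shows that it is also at most $80/(e^2Nt)<11(1/n+1/N)$. This proves the first part of (\ref{resultB}). For $N\ge9$ the second part follows by using the first bound when $n\le\frac43\sqrt N$ and the other bound otherwise. For smaller $N$ it is trivial by (\ref{decay}).

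\subsection{BMN operators with any number of stringy modes}\label{regular}

The bound (\ref{resultB}) measures errors in units of $\Omega_*$. The norm of a given operator can be much smaller than this, so normalized correlators need a further argument.

Let $\Pi_{\le B}$ be the sum of the projectors $\Pi_R$ with $\ell\le B$. We take $n\ge2$, and call a nonzero operator \textit{$B$-regular} if
\begin{equation}
\|\Pi_{\le B}O\|^2\ge n^{-B}\|O\|^2 .
\end{equation}
Up to normalization, a BMN operator with $J\ge1$ and integer modes $m_a$ satisfying $\sum_am_a=0$ is
\begin{equation}
\sum_{w}\exp\Big(\frac{2\pi i}J\sum_am_al_a\Big)\,\Tr\,w .
\end{equation}
The sum is over the cyclic arrangements $w$ of the labeled impurities among $J$ fields $Z$, and $l_a$ counts the $Z$'s between the first impurity and the $a$-th. We now show that a product $O$ of $p$ such operators, with $k$ bosonic impurities in total, is $(5k+p)$-regular. The impurities are taken from an orthonormal basis of fields orthogonal to $Z$, and need not be different.

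There are at most $n^k$ terms in $O$. The squared planar norm of each term is its number of symmetries. This is at most $n^p$, since a symmetry is fixed by the image of one field from each trace. Therefore
\begin{equation}\label{normup}
\|O\|^2\le n^{2k+p}.
\end{equation}

Let $v$ list the $k$ impurities followed by the $Z$'s, and let $H\subset S_n$ be its stabilizer, so that $|H|\ge(n-k)!$. Write $O=\sum_\alpha\psi(\alpha)O(\alpha,v)$, with $\psi$ invariant under conjugation by $H$. By (\ref{planar}),
\begin{equation}
\|\Pi_{\le k}O\|^2=|H|\sum_\alpha|(\Pi_{\le k}\psi)(\alpha)|^2 .
\end{equation}
We bound this from below with a test function. Let $\nu(\alpha)$ be the number of impurities that are followed by another impurity. Let $s$ be $k$ minus the number of traces of $O$ that contain impurities, and set
\begin{equation}
\chi(\alpha)=\binom{\nu(\alpha)}{s},\qquad 0\le\chi\le2^k .
\end{equation}
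This function is invariant under conjugation by $H$. Every term of $O$ has $\nu\le s$, with equality exactly when the impurities in each trace are adjacent. The BMN phases of those terms equal one, so $\sum_\alpha\chi(\alpha)\psi(\alpha)\ge1$.

On the other hand, $\chi$ is a sum of indicator functions, each of which prescribes $s$ values of $\alpha$. Such a function is invariant under right multiplication by a subgroup $S_{n-s}$. By the branching rule \cite{Sagan}, only diagrams whose first row has length at least $n-s$ contain a vector invariant under $S_{n-s}$. Hence $\Pi_{\le k}\chi=\chi$. The Cauchy-Schwarz inequality now gives $1\le4^kn!\sum_\alpha|(\Pi_{\le k}\psi)(\alpha)|^2$, and so
\begin{equation}
\|\Pi_{\le k}O\|^2\ge\frac{(n-k)!}{4^kn!}\ge n^{-3k}.
\end{equation}
Combined with (\ref{normup}), this proves the claim. Some conventions omit a few words with adjacent impurities. The proof is unchanged as long as each trace keeps one word in which all its impurities are adjacent.

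\subsection{Normalized correlators}

For each $B$ there is a constant $C_B$ with the following property. For all sufficiently large $N$, all $n$, and all $B$-regular operators $O_1,O_2$,
\begin{equation}\label{resultC}
\frac{|\bra\bar O_1O_2\ket-\bra\bar O_1O_2\ket_{\rm cubic}|}{\sqrt{\bra\bar O_1O_1\ket\bra\bar O_2O_2\ket}}\le C_B\min\Big\{\frac{n^3}{N^2},\ \Big(\frac1n+\frac1N\Big)\log^2N\Big\}.
\end{equation}
Using the first expression for $n\le\sqrt{N\log N}$ and the second otherwise, we obtain (\ref{headline}).

To prove (\ref{resultC}), take $N\ge2B$. For $\ell\le B$ we have $\hat\Omega_R\ge\big(\frac{N-B}{N+n}\big)^B\ge(4n)^{-B}$. A regular operator therefore satisfies
\begin{equation}\label{qbound}
(O,\hat\Omega O)\ge n^{-4B}\|O\|^2 .
\end{equation}
Put $b=4B+1$. Suppose we can choose a cutoff $\Lambda$ such that $\eta=5t\Lambda^2/N\le1$, and such that both eigenvalues are at most $n^{-b}$ when $\ell>\Lambda$. By (\ref{largel}), the diagrams with $\ell\le\Lambda$ have $\ell\le N/2$. For them (\ref{logratio}) gives $|\hat\Omega_R-\hat U_R|\le2\eta\,\hat\Omega_R$. Applying the Cauchy-Schwarz inequality to the two ranges of $\ell$, we find
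\begin{equation}
|(O_1,(\hat\Omega-\hat U)O_2)|\le2\eta\sqrt{(O_1,\hat\Omega O_1)(O_2,\hat\Omega O_2)}+n^{-b}\|O_1\|\|O_2\| .
\end{equation}
By (\ref{qbound}), the left side of (\ref{resultC}) is then at most $2\eta+1/n$. The term $1/n$ is absent if $\Lambda\ge n$. It remains to choose $\Lambda$.

\subsubsection{Case one: $n\le N^2$}

Take $\Lambda=\min(n,\,2b\log n/t)$. The condition on the eigenvalues follows from (\ref{decay}), and
\begin{equation}
\eta\le\min\Big\{\frac{5n^3}{N^2},\ 80b^2\Big(\frac1n+\frac1N\Big)\log^2N\Big\}.
\end{equation}
This is below one for large $N$. If $\Lambda<n$, then $\eta=20b^2(1/n+1/N)\log^2n\ge1/n$. The error is therefore at most $3\eta$.

\subsubsection{Case two: $n>N^2$}

Take $\Lambda=4b$. By (\ref{deficit}), $\hat U_R\le(1+n/N)^{-\ell/2}\le n^{-\ell/4}$. If $\ell\le\sqrt n$, each of the $\ell$ nontrivial factors of $\hat\Omega_R$ is at most $(N+\ell)/(n-\ell)\le n^{-1/4}$ for large $N$. If $\ell>\sqrt n$, then $\hat\Omega_R\le e^{-\sqrt n/4}\le n^{-b}$ by (\ref{decay}). So the cutoff is admissible, and the error is $O(1/N)$. This completes the proof of (\ref{resultC}).

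\section{Correlators of a single large genus}\label{onegenus}

The term of order $N^{-r}$ in the correlator is $N^{-r}(O_1,e_r(X)O_2)$, where $e_r$ is the elementary symmetric polynomial and $1\le r\le n-1$. For a connected contraction of genus $h$ between $p_1$ and $p_2$ traces, $r=2h+p_1+p_2-2$. Let $s_r=e_r(0,1,\dots,n-1)$, which is the number of permutations with $n-r$ cycles, and define
\begin{equation}
E_r=\frac{e_r(X)}{s_r},\qquad T=\frac\Sigma{\Sigma_*},\qquad \zeta_r=\frac{r!\,s_r}{\Sigma_*^r}.
\end{equation}
By (\ref{wick}), replacing $E_r$ by $T^r$ amounts to the formula
\begin{equation}\label{genusformula}
\bra\bar O_1O_2\ket\Big|_{N^{-r}}\simeq\zeta_r\,\frac{N^{-r}}{r!}\sum_{i:\,r_i=r}L_iS_i .
\end{equation}
At fixed genus $\zeta_r\to1$, and this is the formula of \cite{Huang26}. We prove two bounds on its error. First, with an absolute constant $C$,
\begin{equation}\label{resultD1}
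\|E_r-T^r\|\le\frac{Cr}n .
\end{equation}
Second, for $B$-regular operators and $C_B\log n\le r\le n/(C_B\log n)$, with $C_B$ large enough,
\begin{equation}\label{resultD2}
|(O_1,(E_r-T^r)O_2)|\le C_B\frac{r\log n}n\sqrt{(O_1,|T|^rO_1)(O_2,|T|^rO_2)} .
\end{equation}
For even $r$, the square root is the geometric mean of the diagonal string amplitudes, so (\ref{resultD2}) is a bound on the relative error.

Both $E_r$ and $T^r$ are averages of permutations, so they have norm at most one. We may therefore assume $r\le n/M$, where $M=2^{12}$. Transposing $R$ multiplies both eigenvalues by $(-1)^r$. In the following two cases $E_r$ and $T$ stand for the eigenvalues on $R$.

\subsection{Case one: $|\Sigma_R|\ge n^2/7$}

By transposition we take $\Sigma_R>0$. Put $y=r(\Sigma_*-\Sigma_R)/n^2$, so that $T^r\le e^{-2y}$. Join the vector of contents $(c_i)$ to the vector $(i)$ by a straight line. Along this line the sum $\sigma$ of the entries is at least $n^2/7\ge n^2/8+rn$. By (\ref{gradient}) in Appendix \ref{appendix}, each partial derivative of $\log(e_r/\sigma^r)$ is at most $Mr^2/n^3$ in absolute value. Since $\sum_i|i-c_i|=\Sigma_*-\Sigma_R$, integration gives
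\begin{equation}\label{outer}
\Big|\log\frac{E_r}{T^r}\Big|\le\frac{Mr}n\,y\le y .
\end{equation}
It follows that
\begin{equation}\label{outer2}
|E_r-T^r|\le\frac{Mr}n\,y\,e^{-y}.
\end{equation}

\subsection{Case two: $|\Sigma_R|<n^2/7$}

By transposition we take the first row to be at least as long as the first column. Here $\Sigma_*-\Sigma_R\ge n^2/3$, so (\ref{deficit}) gives $\ell\ge n/6$.

Divide $R$ into the horizontal strips that start on the diagonal and the vertical strips that start just below it. In each strip the mean of $|c|$ is at most $(n-\ell)/2$. Hence
\begin{equation}
\sum|c|\le\frac{5n^2}{12}\le\frac67\,\Sigma_*,\qquad \sum c^2\le(n-1)\Sigma_*=\frac2n\,\Sigma_*^2 .
\end{equation}
In the expansion of $\Sigma_R^r$, the terms with $r$ different boxes add up to $r!\,e_r$. The others are bounded in total by $\binom r2\sum c^2\,(\sum|c|)^{r-2}$. Therefore
\begin{equation}
|T^r-\zeta_rE_r|\le\frac{r^2}n\Big(\frac67\Big)^{r-2}.
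\end{equation}
The number $\zeta_r$ is the probability that $r$ independent indices are all different, when $i$ is drawn with probability $i/\Sigma_*\le2/n$. So $1-\zeta_r\le r^2/n$ and $\zeta_r\ge(1-2r/n)^r\ge(9/10)^r$. Using also $|T|\le6/7$, we find
\begin{equation}\label{middle}
|E_r-T^r|\le\frac{3r^2}n\Big(\frac{20}{21}\Big)^r .
\end{equation}

\subsection{Combining the two cases}

The bound (\ref{resultD1}) follows at once from (\ref{outer2}) and (\ref{middle}).

For (\ref{resultD2}), consider first the diagrams of case one with $y\le(B+1)\log n$. The upper limit on $r$ makes the first bound in (\ref{outer}) at most one, so
\begin{equation}
|E_r-T^r|\le2M(B+1)\frac{r\log n}n\,|T|^r .
\end{equation}
For all other diagrams $|E_r-T^r|\le(B+1)n^{-B-1}\log n$, by (\ref{outer2}), or by (\ref{middle}) and the lower limit on $r$. Finally, for $\ell\le B$ we have $T\ge1-4B/(n-1)$ by (\ref{deficit}), so $T^r\ge e^{-8B}$. A regular operator thus has $(O,|T|^rO)\ge e^{-8B}n^{-B}\|O\|^2$. The Cauchy-Schwarz inequality, applied to the two sets of diagrams, gives (\ref{resultD2}).

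Some restriction on the genus is necessary. For $r=n-1$ and $R=(n-1,1)$ we have $E_r=-1/(n-1)$, whereas $T^r\to e^{-2}$.

\section{Contact interactions}\label{contact}

We finally ask how much is gained by allowing contact vertices. The natural ones are
\begin{equation}
P_j=\sum_bX_b^j .
\end{equation}
Each term of $P_j$ reconnects at most $j+1$ links at one point. Thus $P_1=\Sigma$, and $P_2$ is the sum of all 3-cycles plus $\binom n2$. The operator $\Omega$ can be exponentiated exactly if higher vertices of all orders are allowed \cite{Brown}. Truncating the Taylor series of $\log\Omega$ is useless at $n\sim N$, however, because the omitted terms are of order $N$. We use two-point interpolation instead.

\subsection{An expansion uniform in the charge}

Fix $d\ge2$, and write $d+1=a+b$ with $a-b\in\{0,1\}$. Let $\pi_d(c)=\sum_{j=1}^d\kappa_jc^j$ be the polynomial that interpolates $\varphi$ with multiplicity $a$ at $c=0$ and multiplicity $b$ at $c=n$. Let $P_{j*}$ be the value of $P_j$ on the single row, and define
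\begin{equation}
\hat U_d=\exp\sum_{j=1}^d\kappa_j(P_j-P_{j*}) .
\end{equation}
The same definition with $d=1$ gives $\hat U$. We claim that
\begin{equation}\label{resultE1}
\|\hat\Omega-\hat U_d\|\le C_d\,N^{-d/2}\qquad\textrm{for all } n\le N .
\end{equation}
By (\ref{qbound}), any power accuracy for normalized BMN correlators can then be reached with finitely many types of vertex.

The remainder formula for Hermite interpolation gives, for $c>-N$,
\begin{equation}\label{hermite}
|\varphi(c)-\pi_d(c)|\le\frac{|c|^a\,|n-c|^b}{(d+1)\,\big(N+\min(c,0)\big)^{d+1}} .
\end{equation}
On $[0,n]$ this is at most $n/(12N)$. For negative $c$ we use Newton's form of $\pi_d$, with $0$ and $n$ as the first two nodes. The divided difference of order $j$ has the sign $(-1)^{j-1}$, and the product of $j$ linear factors that multiplies it has the sign $(-1)^j$. So $\pi_d(c)\le\kappa c\le c/(N+n)$ for all $c<0$. For either sign of $c_i$, a box below the first row therefore satisfies
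\begin{equation}
\pi_d(i)-\pi_d(c_i)\ge\frac{i-c_i}{N+n}-\frac n{6N} .
\end{equation}
Summing with (\ref{deficit}) and using $n\le N$, we see that the eigenvalue of $\hat U_d$ is at most $e^{-n\ell/(12N)}$. By (\ref{decay}) the same is true of $\hat\Omega_R$.

If $\ell>N/2$, both eigenvalues are at most $e^{-N/48}$. If $\ell\le N/2$, then (\ref{boxes}) and (\ref{hermite}) bound the logarithm of their ratio by a constant times
\begin{equation}
\frac{\ell\,(\ell^an^b+n^a\ell^b)}{N^{d+1}}\le\frac{2\ell^{b+1}n^a}{N^{d+1}} .
\end{equation}
We multiply by $e^{-n\ell/(12N)}$ and maximize over $\ell\le n$. The difference of the eigenvalues is then at most a constant times
\begin{equation}
\frac{n^a}{N^{d+1}}\,\min\Big(n,\frac Nn\Big)^{b+1}.
\end{equation}
Since $a\le b+1$, this is largest at $n=\sqrt N$, where it equals $N^{-d/2}$. This proves (\ref{resultE1}).

\subsection{The exponents are optimal}

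For each $d\ge1$ there is a constant $c_d>0$ with the following property. For every large $N$ there is an $n$ of order $\sqrt N$ such that, for every function $f$,
\begin{equation}\label{resultE2}
\|\hat\Omega-f(P_1,\dots,P_d)\|\ge c_d\,N^{-d/2}.
\end{equation}
The function may depend on $n$ and $N$, and the bound already holds among half-BPS operators.

We use Prouhet's construction of sets with equal power sums \cite{Wright}. Define sets $A$ and $A'$, each of $w=2^{d+1}$ non-negative integers, by
\begin{equation}
\prod_{i=0}^{d+1}\big(1-x^{2^i}\big)=\sum_{u\in A}x^u-\sum_{u\in A'}x^u .
\end{equation}
The left side has a zero of order exactly $d+2$ at $x=1$. So the two sets have equal power sums up to degree $d+1$, and different power sums of degree $d+2$.

Let $q=\lfloor\sqrt N\rfloor$. Let $R$ and $R'$ be the diagrams whose Frobenius arm lengths are $qA$ and $qA'$, and whose leg lengths are both $\{0,\dots,w-1\}$. An arm of length $u$ contributes $\sum_{c=1}^uc^j$ to $P_j$, which is a polynomial in $u$ of degree $j+1$. Hence $R$ and $R'$ have the same number of boxes $n$, which is of order $\sqrt N$, and the same values of $P_1,\dots,P_d$. Their values of $P_{d+1}$ differ by a nonzero constant times $q^{d+2}$. Expanding the logarithm, we find
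\begin{equation}
\Big|\log\frac{\Omega_R}{\Omega_{R'}}\Big|=\textrm{const}\cdot\frac{q^{d+2}}{N^{d+1}}+O\Big(\frac{n^{d+3}}{N^{d+2}}\Big),
\end{equation}
which is of exact order $N^{-d/2}$. Both $\hat\Omega_R$ and $\hat\Omega_{R'}$ are bounded away from zero, because $n^2/N$ is bounded. So they also differ by an amount of order $N^{-d/2}$.

The Schur polynomials of $Z$ labeled by $R$ and $R'$ are eigenvectors with these eigenvalues, while $f$ takes the same value on both. This proves (\ref{resultE2}). For $d=1$, it shows that no choice of weights depending on the number of cubic vertices can improve the power of $N$ in (\ref{resultB}).

\section{Conclusion}

We have shown that the cubic factorization of free correlators does not require the double scaling limit. At larger charge the contact interactions are individually large. Up to a small error, however, they only change the overall normalization and replace the effective coupling $J^2/N$ by $J\log(1+J/N)$. Apart from logarithms, the bounds on what remains are largest in the BMN regime itself, and they decrease to order $1/N$ when $J$ reaches $N$.

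The results have some limits. Our errors are measured against the norms of the operators, so a matrix element much smaller than these norms need not be reproduced with small relative error. The normalized bounds require regularity. We proved it for BMN operators with bosonic impurities, but it fails for the antisymmetric Schur polynomials that describe giant gravitons in $S^5$. Correlators of $SU(N)$ are $U(N)$ correlators of operators in which each field is replaced by its traceless part. So (\ref{resultB}) applies to them as well, but we have not checked that these operators are regular. It would be interesting to know whether a similar change of coupling extends the range of light cone string field theory when the gauge interactions are turned on.

\appendix
\section{A useful estimate for symmetric polynomials}\label{appendix}

The following induction is in the style of Dobrushin's treatment of cluster expansions \cite{Dobrushin}. Let $1\le r\le n/512$. Let $x$ be a real vector with at most $n$ entries, such that $|x_i|\le n$ and
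\begin{equation}
\sigma=\sum_ix_i\ge\frac{n^2}8+rn .
\end{equation}
Write $x_{\hat\imath}$ for $x$ with the $i$-th entry removed. We claim that $e_r(x)>0$, that $e_{r-1}(x_{\hat\imath})>0$ for every $i$, and that
\begin{equation}\label{ratio}
\Big|\frac{r\,e_r(x)}{e_{r-1}(x_{\hat\imath})}-\sigma\Big|\le32\,rn .
\end{equation}
Since $32rn\le n^2/16$, the bound implies that the ratio in (\ref{ratio}) is at least $n^2/16$.

For $r=1$ the claim is trivial. For $r\ge2$ we use the identities
\begin{equation}
r\,e_r(x)=\sum_jx_j\,e_{r-1}(x_{\hat\jmath}),\qquad e_{r-1}(x_{\hat\jmath})-e_{r-1}(x_{\hat\imath})=(x_i-x_j)\,e_{r-2}(x_{\hat\imath\hat\jmath}).
\end{equation}
The vector $x_{\hat\imath}$ satisfies the hypotheses with $r-1$ in place of $r$. By induction $e_{r-1}(x_{\hat\imath})>0$ and $0<e_{r-2}(x_{\hat\imath\hat\jmath})/e_{r-1}(x_{\hat\imath})\le16r/n^2$. The identities give
\begin{equation}
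\frac{r\,e_r(x)}{e_{r-1}(x_{\hat\imath})}-\sigma=\sum_{j\ne i}x_j(x_i-x_j)\frac{e_{r-2}(x_{\hat\imath\hat\jmath})}{e_{r-1}(x_{\hat\imath})},
\end{equation}
which is at most $2n^3\cdot16r/n^2=32rn$ in absolute value. This proves (\ref{ratio}), and with it the positivity of $e_r(x)$.

Since $\partial e_r/\partial x_i=e_{r-1}(x_{\hat\imath})$, we obtain the estimate used in Section \ref{onegenus},
\begin{equation}\label{gradient}
\Big|\frac{\partial}{\partial x_i}\log\frac{e_r(x)}{\sigma^r}\Big|\le\frac{r\cdot32rn}{(n^2/16)(n^2/8)}=\frac{2^{12}\,r^2}{n^3}.
\end{equation}

\end{document}
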